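\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Rigidity of the Bryant soliton by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53E20; Secondary: 53C25, 58J05}
\keywords{Bryant soliton, curvature pinching, Killing field, Lichnerowicz equation}

\begin{abstract}
We give a short proof of the theorem of Zhao and Zhu that an asymptotically cylindrical steady gradient Ricci soliton with the curvature pinching $2P<R$ is the Bryant soliton. The Killing fields come from comparing the dimensions of two solution spaces, and no rate of convergence to the cylinder is needed.
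\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Answering a question of Perelman \cite{P}, Brendle \cite{Bre1} showed that, up to scaling, the Bryant soliton is the only non-flat $\kappa$-noncollapsed steady gradient Ricci soliton in dimension $3$. He then extended his method to higher dimensions \cite{Bre2}.

\begin{theo}[Brendle]\label{brendle}
Up to scaling, the Bryant soliton is the only asymptotically cylindrical steady gradient Ricci soliton of dimension $n\ge 3$ with positive sectional curvature.
\end{theo}

The asymptotic condition is recalled in Definition \ref{def-ac}. Zhao and Zhu \cite{ZZ} replaced positive sectional curvature by the pinching condition
\begin{align}\label{pinching}
2P<R,
\end{align}
where $R$ is the scalar curvature and
\begin{align}\label{P-def}
P(x)=\sup_h\frac{\Rm(h,h)}{|h|^2}=\sup_h\frac{R_{ijkl}h^{ik}h^{jl}}{|h|^2},
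\end{align}
the supremum being taken over nonzero symmetric $2$-tensors at $x$. For $n\ge4$, positive sectional curvature and PIC1 each imply (\ref{pinching}) \cite[Proposition 1.6]{ZZ}. Our purpose is to give a short proof of their main result \cite[Theorem 0.2]{ZZ}.

\begin{theo}[Zhao--Zhu]\label{main}
An asymptotically cylindrical steady gradient Ricci soliton $(M^n,g)$, $n\ge4$, on which $(\ref{pinching})$ holds is isometric to the Bryant soliton up to scaling.
\end{theo}

The proof in \cite{ZZ} follows Brendle's scheme. It shows that the level sets of the potential become round at a rate $r^{-\frac12-\delta}$, builds approximate Killing fields, and corrects them by solving an elliptic equation. It then proves that the remaining error decays at any polynomial rate, and removes it by a heat kernel argument. Two more general theorems are now known. Law \cite{L2} assumes only a bound on the weighted $L^2$ kernel of the stability operator; his proof starts from the roundness estimates of \cite{Bre2, ZZ}. Chan and Lai \cite{CL} need no curvature assumption at all; they use the exponential asymptotics of Bamler--Lai \cite{BL} and the positive mass theorem in all dimensions.

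The proof below uses no roundness estimate, heat kernel or positive mass theorem. Write $\Ric=\nabla^2f$, $X=\nabla f$ and $L=\Delta_L+\Lie_X$, where $\Delta_L$ is the Lichnerowicz Laplacian. Brendle observed that $LV=0$ implies $L(\Lie_Vg)=0$ for any vector field $V$. We do not try to show that a particular $V$ is Killing. We show that the linear map $V\mapsto\Lie_Vg$ has a large kernel, in three steps.

Step 1 (cf. Section 3). For small $\epsilon>0$, the solutions of $LV=0$ with $|V|=O(f^{\frac12+\epsilon})$ form a space of dimension at least $\binom n2+n+1$.

Step 2 (cf. Section 4). The symmetric $2$-tensors with $Lh=0$ and $|h|=O(f^{\epsilon})$ form a space of dimension at most $n+2$. Both numbers are read off from the cylinder, by the compactness argument of Section 2.

Step 3 (cf. Section 5). Subtracting, we get at least $\binom n2-1$ independent Killing fields. This is one fewer than the Bryant soliton has, but it already forces rotational symmetry.

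Several ingredients come from earlier work. The identity (\ref{commute}), the blow-down to translation invariant solutions on the cylinder, and the separation of variables there are Brendle's \cite{Bre1, Bre2}. The barrier in Lemma \ref{mp} is that of \cite[Lemma 5.1]{ZZ}, used here in the elliptic maximum principle. Law \cite{L2} also bounds the loss of symmetry by a dimension, and recovers the full rotation group from a gap among the subalgebras of $\mathfrak{so}(n)$. Step 1 is modelled on Ding's construction of harmonic functions from Dirichlet problems \cite{D}, which Law \cite{L1} adapted to drift-harmonic functions on ends with a power rate of convergence. Rescaling at the maximum of a weighted norm is a standard device in gluing theory (cf. \cite{MP}).

Besides standard soliton identities, linear PDE theory, local compactness of Ricci flows and basic facts on isometry groups, we quote only the following two results.
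\begin{itemize}
\item[(A)] A complete connected steady gradient Ricci soliton that is not Ricci flat has exactly one end \cite[Corollary 1.1]{MW}.
\item[(B)] A complete non-flat rotationally symmetric steady gradient Ricci soliton on $\R^n$, $n\ge 3$, is the Bryant soliton up to scaling (\cite{Bry}; this is also a special case of \cite[Theorem 1.2]{CC}).
\end{itemize}

\section{Preliminary}

Throughout, $(M^n,g)$ is a complete connected asymptotically cylindrical steady soliton satisfying (\ref{pinching}). Until Section 5 we only need $n\ge3$. We have $\Ric=\nabla^2f$ and $X=\nabla f$, and $\Phi_t$ denotes the flow of $-X$. Vector fields are identified with $1$-forms, and we put
\[
\Delta_f=\Delta+\nabla_X,\qquad \Sigma_r=\{f=r\},\qquad \Omega_r=\{f\le r\}.
\]
Taking $h=e\otimes e$ in (\ref{P-def}) shows $P\ge0$, so $R>0$. The hypotheses are scale invariant, so we may normalize the constant $R+|X|^2$. The standard soliton identities then read
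\begin{align}\label{identities}
R+|X|^2=1,\qquad \Delta f=R,\qquad \Delta_ff=1,\qquad \Delta_fR=-2|\Ric|^2.
\end{align}

\subsection{Cylindrical charts}

Let $(S,g_S)$ be the unit sphere in $\R^n$. We parametrize the shrinking cylinder by the reversed time $s=1-t$:
\[
\bar g_s=2(n-2)s\,g_S+dz^2\quad\text{on } S\times\R,\qquad s>0.
\]

\begin{defi}[\cite{Bre2, ZZ}]\label{def-ac}
Let $d$ be the distance from a fixed point. The soliton is asymptotically cylindrical if

(i) $C_1/d\le R\le C_2/d$ outside a compact set, for some $C_1,C_2>0$;

(ii) whenever $p_i\to\infty$ and $r_iR(p_i)\to\frac{n-1}2$, the pointed flows $(M,r_i^{-1}\Phi_{r_it}^*g,p_i)$, $t\in(0,1)$, have the smooth Cheeger--Gromov limit $(S\times\R,\bar g_{1-t})$.
\end{defi}

The next two lemmas put this definition in a convenient form (cf. \cite[Proposition 2.1]{Bre2}, \cite[Lemma 2.2]{CL}).

\begin{lem}\label{proper}
At infinity, $f\to\infty$ and $fR\to\frac{n-1}2$. For any $q_i\to\infty$, the manifolds $(M,f(q_i)^{-1}g,q_i)$ converge to $(S\times\R,\bar g_1)$. For large $r$, $\Sigma_r$ is a compact connected hypersurface.
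\end{lem}

\begin{proof}
Let $w=\frac{n-1}{2R}$, which is proper by (i). As $\tau$ runs from $0$ to $d(q_i)/2$, the quantity $\tau R(\Phi_{-\tau}q_i)$ runs from $0$ to at least $C_1/3$, since $|X|\le1$. So for a small fixed $t_0>0$ there are $p_i\to\infty$ with $q_i=\Phi_{w(p_i)t_0}(p_i)$. By (ii) at time $t_0$, $(M,w(p_i)^{-1}g,q_i)$ converges to a round cylinder. Normalizing by the scalar curvature at $q_i$, we get $(M,w(q_i)^{-1}g,q_i)\to(S\times\R,\bar g_1)$.

As $q_i$ was arbitrary, (\ref{identities}) gives at infinity
\[
Xw=\frac{n-1}{2R^2}\left(\Delta R+2|\Ric|^2\right)\to1,\qquad Xf=1-R\to1.
\]
Given $\epsilon>0$, choose $w_0$ so that $Xw\ge\frac12$ and $|X(f-w)|\le\epsilon Xw$ on $\{w\ge w_0\}$. Following $-X$ down to the compact set $\{w=w_0\}$ yields $|f-w|\le\epsilon w+C_\epsilon$. Hence $f/w\to1$, which proves the first two assertions. For large $r$, $f$ has no critical point in $\{f\ge r\}$. This set is thus diffeomorphic to $\Sigma_r\times[r,\infty)$, and $\Sigma_r$ is connected by (A).
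\end{proof}

We add a constant to $f$ so that $f\ge1$.

\begin{lem}\label{charts}
Every sequence $r_i\to\infty$ has a subsequence for which there are diffeomorphisms $\iota_i:S\to\Sigma_{r_i}$ such that the embeddings
\begin{align}\label{phi}
\phi_{i,s}:S\times\R\to M,\qquad \phi_{i,s}(\theta,z)=\Phi_{r_i(1-s)-\sqrt{r_i}\,z}(\iota_i(\theta)),
\end{align}
have the following properties on compact subsets of $S\times\R\times(0,\infty)$:
\[
r_i^{-1}f\circ\phi_{i,s}\to s\ \text{ uniformly},\qquad g_{i,s}:=r_i^{-1}\phi_{i,s}^*g\to\bar g_s\ \text{ smoothly}.
\]
\end{lem}

\begin{proof}
Work in Cheeger--Gromov charts for $r_i^{-1}g$ based at points of $\Sigma_{r_i}$. In this metric, $z_i=(f-r_i)/\sqrt{r_i}$ has gradient $\sqrt{r_i}X$, of length tending to $1$, and Hessian $r_i^{-1/2}\Ric$, tending smoothly to $0$. After passing to a subsequence and composing with an isometry of the cylinder, $z_i\to z$ and $\sqrt{r_i}X\to\partial_z$ smoothly. Thus $\Sigma_{r_i}$, being connected, is a graph converging to $S\times\{0\}$. Let $\iota_i$ be the graph map. The maps (\ref{phi}) are embeddings because a flow line of $X$ crosses $\Sigma_{r_i}$ at most once, and transversally. In the charts, $\phi_{i,1}$ converges to the identity, so $g_{i,1}\to\bar g_1$.

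The limit of $r_i^{-1}f\circ\phi_{i,s}$ follows from $Xf\to1$. Together with Lemma \ref{proper}, it shows that on compact sets the curvature of $g_{i,s}$ is uniformly bounded and all its covariant derivatives tend to $0$. Since $\partial_sg_{i,s}=2\Ric(g_{i,s})$ and $g_{i,1}$ converges, a subsequence of these flows converges smoothly (cf. \cite[Lemma 2.4]{H}). The limit has parallel Ricci tensor, so its connection, and hence its Ricci tensor, do not depend on $s$. It therefore equals $\bar g_1+2(s-1)\Ric(\bar g_1)=\bar g_s$.
\end{proof}

\subsection{The operator $L$}

We let $L=\Delta_L+\Lie_X$ act on $1$-forms $V$, for which $\Delta_LV=\Delta V-\Ric(V)$, and on symmetric $2$-tensors $h$. Since $\nabla X=\Ric$,
\begin{align}\label{L}
LV=\Delta_fV,\qquad (Lh)_{ik}=\Delta_fh_{ik}+2R_{ijkl}h^{jl}.
\end{align}
The two operators are related by Brendle's identity \cite{Bre1}
\begin{align}\label{commute}
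L(\Lie_Vg)=\Lie_{LV}\,g.
\end{align}
Indeed, the linearization of $-2\Ric$ in the direction $h$ is $\Delta_Lh-\Lie_Zg$, where $Z=\operatorname{div}h-\frac12\nabla\operatorname{tr}h$. For $h=\Lie_Vg$ this says $\Delta_Lh=\Lie_{\Delta V+\Ric(V)}g-2\Lie_V\Ric$. Now add $\Lie_Xh=\Lie_{[X,V]}g+2\Lie_V\Ric$ and use $[X,V]=\nabla_XV-\Ric(V)$.

\subsection{Growth exponents on the cylinder}

A \emph{model solution} is a family $\bar u_s$ of $1$-forms ($k=1$) or symmetric $2$-tensors ($k=2$) on $S\times\R$, defined for $s$ in an open interval, which is independent of $z$ and solves
\begin{align}\label{model}
\partial_s\bar u_s=-\Delta_{L,\bar g_s}\bar u_s.
\end{align}
A tensor independent of $z$ splits as $\xi+\eta\,dz$ or as $\chi+\sigma\otimes dz+dz\otimes\sigma+\beta\,dz^2$, where the components are tensors on $S$. On each component, $\Delta_{L,\bar g_s}$ acts as $\frac1{2(n-2)s}\Delta_{L,g_S}$. Choose a basis $\{\psi_\alpha\}$ of eigentensors, orthonormal with respect to $\bar g_1$ and the normalized measure on $S$, each with only one nonzero component. Let $j_\alpha$ be the rank of that component and $\lambda_\alpha$ its eigenvalue for $-\Delta_{L,g_S}$. Every model solution has the form
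\[
\bar u_s=\sum_\alpha c_\alpha s^{\frac{\lambda_\alpha}{2(n-2)}}\psi_\alpha.
\]
Since $|\psi_\alpha|_{\bar g_s}=s^{-j_\alpha/2}|\psi_\alpha|_{\bar g_1}$, Bessel's inequality gives
\begin{align}\label{bessel}
|c_\alpha|\,s^{\mu_\alpha}\le\sup|\bar u_s|_{\bar g_s},\qquad\text{where}\quad\mu_\alpha=\frac{\lambda_\alpha}{2(n-2)}-\frac{j_\alpha}2.
\end{align}
We call the numbers $\mu_\alpha$ the \emph{$k$-exponents}. They tend to $+\infty$.

\begin{lem}\label{exponents}
Counted with multiplicity, at least $\binom n2+n+1$ of the $1$-exponents are $\le\frac12$, and exactly $n+2$ of the $2$-exponents are $\le0$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be the coordinate functions on $S$. The forms $dz$, $dx_p$ and $x_pdx_q-x_qdx_p$ have $\lambda=0$, $n-1$ and $2(n-2)$. Their exponents are $0$, $\frac1{2(n-2)}$ and $\frac12$.

For $k=2$, the condition $\mu\le0$ means $\lambda\le j(n-2)$. On $\beta$ it selects the constants. On $\sigma$ we have $-\Delta_L=\nabla^*\nabla+(n-2)$, and $S$ has no nonzero parallel $1$-form, so nothing is selected. On trace-free $\chi$ we have $-\Delta_L=\nabla^*\nabla+2(n-1)$, so again nothing is selected. Finally $\Delta_L(\varphi g_S)=(\Delta\varphi)g_S$, and the spectrum on functions begins with $0,n-1,2n$. This selects $g_S,x_1g_S,\dots,x_ng_S$.
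\end{proof}

\section{Maximum principle and blow-down limits}

This section contains the estimates for $Lu=0$ on which both dimension bounds rest. We begin with the one that needs the pinching condition.

\begin{lem}\label{mp}
If $LV=0$ and $Lh=0$ on $\Omega_r$, then on $\Omega_r$
\[
|V|\le\sup_{\Sigma_r}|V|,\qquad |h|\le C\left(\frac rf\right)^n\sup_{\Sigma_r}|h|,
\]
where $C$ is independent of $r$ and $h$.
\end{lem}

\begin{proof}
The first bound follows from $\Delta_f|V|^2=2|\nabla V|^2\ge0$. By (\ref{identities}), (\ref{pinching}) and Lemma \ref{proper},
\begin{align*}
(\Delta_f+2P)e^{-f}&=(2P-R)e^{-f}<0,\\
(\Delta_f+2P)f^{-n}&\le\left(-n+n(n+1)f^{-1}+fR\right)f^{-n-1},
\end{align*}
and the last expression is negative outside a compact set. As $P$ is continuous, $v=Ae^{-f}+f^{-n}$ satisfies $(\Delta_f+2P)v<0$ on all of $M$ for a large constant $A$. By (\ref{L}) and Kato's inequality, $(\Delta_f+2P)|h|\ge0$ wherever $h\ne0$. If $|h|/v$ had a positive maximum $m$ at an interior point, then at that point
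\[
0\ge\Delta_f(|h|-mv)>-2P(|h|-mv)=0.
\]
So the maximum is attained on $\Sigma_r$. Since $f^{-n}\le v\le Cf^{-n}$, the second bound follows.
\end{proof}

Given charts as in Lemma \ref{charts} and $k$-tensors $u_i$, we write
\[
u_{i,s}=r_i^{-k/2}\phi_{i,s}^*u_i,\qquad\text{so that}\qquad|u_{i,s}|_{g_{i,s}}=|u_i|\circ\phi_{i,s}.
\]

\begin{lem}\label{blowdown}
Let $I\subset(0,\infty)$ be an open interval. Suppose that for each compact $J\subset I$ we have $Lu_i=0$ and $|u_i|\le C_J$ on $\{f/r_i\in J\}$ for all large $i$. Then a subsequence of $u_{i,s}$ converges to a model solution, smoothly on compact subsets of $S\times\R\times I$.
\end{lem}

\begin{proof}
By (\ref{phi}) and $\Lie_Xu_i=-\Delta_Lu_i$,
\[
\partial_su_{i,s}=-\Delta_{L,g_{i,s}}u_{i,s},\qquad \partial_zu_{i,s}=r_i^{-1/2}\partial_su_{i,s}.
\]
The first equation is a linear parabolic system in the time $1-s$, with smoothly convergent coefficients. Interior estimates give a subsequential limit solving (\ref{model}). By the second equation, the limit is independent of $z$.
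\end{proof}

\begin{cor}\label{gradient}
If $LV=0$ on $M$ and $|V|=O(f^a)$, then $|\nabla V|=O(f^{a-\frac12})$.
\end{cor}

\begin{proof}
Given any $r_i\to\infty$, apply Lemma \ref{blowdown} to $r_i^{-a}V$. The $C^1$ convergence at $s=1$, $z=0$ shows that $r_i^{\frac12-a}\sup_{\Sigma_{r_i}}|\nabla V|$ has a bounded subsequence.
\end{proof}

\begin{cor}\label{nomax}
Suppose that $a$ is not a $k$-exponent. Let $p_i\to\infty$ and $\Lambda_i\ge1$, and let the $k$-tensors $u_i$ solve $Lu_i=0$ on $\{\Lambda_i^{-1}\le f/f(p_i)\le\Lambda_i\}$. If $f^{-a}|u_i|$ attains a positive maximum over this region at $p_i$, then $\Lambda_i$ is bounded.
\end{cor}

\begin{proof}
Otherwise we may assume $\Lambda_i\to\infty$. Put $r_i=f(p_i)$ and normalize $|u_i|(p_i)=1$, so that $|u_i|\le(f/r_i)^a$. Lemma \ref{blowdown} gives a model solution on $(0,\infty)$ with $\sup|\bar u_1|_{\bar g_1}=1$ and $|\bar u_s|_{\bar g_s}\le s^a$. By (\ref{bessel}), $|c_\alpha|\le s^{a-\mu_\alpha}$ for all $s>0$. Since $a\ne\mu_\alpha$, every $c_\alpha$ vanishes, a contradiction.
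\end{proof}

\section{Solutions of $LV=0$}

Here we obtain global solutions from Dirichlet problems whose boundary values are slowly growing modes of the cylinder. Let
\[
\mathcal V_a=\{V:\ LV=0\text{ on }M,\ |V|=O(f^a)\}.
\]

\begin{prop}\label{many}
If $a>\frac12$ is not a $1$-exponent, then $\dim\mathcal V_a\ge\binom n2+n+1$.
\end{prop}

\begin{proof}
Let $F$ be the span of the finitely many $1$-forms $\psi_\alpha$ with $\mu_\alpha\le\frac12$. By Lemma \ref{exponents}, it suffices to rule out $m:=\dim\mathcal V_a<\dim F$. In that case, choose vectors $v_1,\dots,v_m\in TM$ such that no nonzero element of $\mathcal V_a$ vanishes on all of them.

Take $r_i\to\infty$ and charts as in Lemma \ref{charts}. For $\psi\in F$, define $U$ on the image of $\phi_{i,1}$ by $\phi_{i,1}^*U=\sqrt{r_i}\,\psi$, and solve
\[
LV=0\ \text{ in }\Omega_{r_i},\qquad V=U\ \text{ at the points of }\Sigma_{r_i}.
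\]
There is a unique solution, because $-L=\nabla^*\nabla$ with respect to the measure $e^fdv_g$. It depends linearly on $\psi$. So for large $i$ there is a unit vector $\psi^i\in F$ whose solution $V_i$ vanishes on $v_1,\dots,v_m$. Let $U_i$ be the corresponding $U$. We may assume $\psi^i\to\psi\ne0$. By Lemma \ref{mp}, $|V_i|\le C$. By Lemma \ref{blowdown}, we may also assume that $V_{i,s}$ converges to a model solution $\bar V_s$ on $(0,1)$.

We claim that $\bar V_s\to\psi$ as $s\to1$. Since $\psi^i$ is independent of $z$, we have $\Lie_XU_i=0$ and $U_{i,s}=\psi^i$ for all $s$. Hence
\[
r_i|LU_i|\circ\phi_{i,s}=|\Delta_{L,g_{i,s}}\psi^i|_{g_{i,s}}.
\]
It follows that $|U_i|\le C$ and $|LU_i|\le C/r_i$ on the compact region
\[
D_i=\{\phi_{i,s}(\theta,0):\ \theta\in S,\ \tfrac12\le s\le1\}\subset\Omega_{r_i}.
\]
Consider $y=|V_i-U_i|-C'(1-f/r_i)$, with $C'$ large and independent of $i$. It vanishes on $\Sigma_{r_i}$, and it is negative on the other boundary component of $D_i$, where $f/r_i\to\frac12$. Wherever $y>0$, Kato's inequality and $\Delta_ff=1$ give $\Delta_fy\ge(C'-C)/r_i>0$. Thus $y\le0$ on $D_i$. In the limit, $|\bar V_s-\psi|_{\bar g_s}\le C'(1-s)$ for $\frac12\le s<1$, which proves the claim.

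By the claim, $\bar V$ has a coefficient $c_\alpha\ne0$ with $\mu_\alpha\le\frac12$. So $\sup|\bar V_s|_{\bar g_s}\ge|c_\alpha|s^{1/2}$ for $0<s<1$, by (\ref{bessel}). Let
\[
B_i=\max_{\Omega_{r_i}}\,(r_i/f)^a|V_i|
\]
be attained at $p_i$. Then $\liminf B_i\ge|c_\alpha|s^{\frac12-a}$ for every $s\in(0,1)$, so $B_i\to\infty$. As $|V_i|\le C$, we get $\Lambda_i:=r_i/f(p_i)\to\infty$. By Corollary \ref{nomax}, the points $p_i$ must stay in a compact set.

The solutions $W_i=r_i^aB_i^{-1}V_i$ satisfy $|W_i|\le f^a$ on $\Omega_{r_i}$, with equality at $p_i$. By interior elliptic estimates, a subsequence converges to a nonzero element of $\mathcal V_a$. It vanishes on $v_1,\dots,v_m$, contrary to the choice of these vectors.
\end{proof}

\section{Solutions of the Lichnerowicz equation}

For symmetric $2$-tensors we need a bound in the opposite direction. Fix $b>0$ such that $(0,b]$ contains no $2$-exponent, and let
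\[
\mathcal H=\{h:\ Lh=0\text{ on }M,\ |h|=o(f^b)\}.
\]

\begin{prop}\label{few}
$\dim\mathcal H\le n+2$.
\end{prop}

\begin{proof}
Suppose not. Take $r_i\to\infty$ and charts as in Lemma \ref{charts}. By Lemma \ref{exponents}, exactly $n+2$ of the $2$-tensors $\psi_\alpha$ have $\mu_\alpha\le b$. So there are nonzero $h_i\in\mathcal H$ with
\begin{align}\label{orthogonal}
\int_{S\times\{0\}}\langle h_{i,1},\psi_\alpha\rangle_{\bar g_1}=0\qquad\text{whenever }\mu_\alpha\le b.
\end{align}
The function $f^{-b}|h_i|$ tends to $0$ at infinity, and by Lemma \ref{mp} it does not vanish identically on $\{f\ge r_i\}$. It therefore has a positive maximum over this set, at a point $p_i$. By Corollary \ref{nomax}, $\Lambda_i:=f(p_i)/r_i$ is bounded. Since $Xf\to1$, this means that $p_i=\phi_{i,s_i}(\theta_i,0)$ with $\theta_i\in S$ and $s_i\ge1$ bounded.

Normalize $|h_i|(p_i)=1$. By the choice of $p_i$, and then by Lemma \ref{mp},
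\[
|h_i|\le(f/r_i)^b\ \text{ on }\{f\ge r_i\},\qquad|h_i|\le C(r_i/f)^n\ \text{ on }\Omega_{r_i}.
\]
By Lemma \ref{blowdown}, a subsequence of $h_{i,s}$ converges to a model solution $\bar h_s$ on $(0,\infty)$. It is nonzero, because $|h_i|(p_i)=1$. On the other hand, $|\bar h_s|_{\bar g_s}\le s^b$ for $s>1$, so (\ref{bessel}) gives $c_\alpha=0$ when $\mu_\alpha>b$. The remaining coefficients vanish by (\ref{orthogonal}). This is a contradiction.
\end{proof}

\begin{rem}
In \cite{Bre2, ZZ} one proves that $\Lie_Vg$ is a multiple of $\Ric$. For that, $\Lie_Vg$ has to decay faster than the modes $x_pg_S$, whose exponent is $\frac1{2(n-2)}-\frac12$, and the roundness estimates supply this decay. Here these $n$ modes are simply counted in Proposition \ref{few}. They are offset by the $n$ modes $dx_p$ in Proposition \ref{many}.
\end{rem}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
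Choose $a\in(\frac12,\frac12+b)$ which is not a $1$-exponent. By (\ref{commute}) and Corollary \ref{gradient}, $V\mapsto\Lie_Vg$ maps $\mathcal V_a$ into $\mathcal H$. By Propositions \ref{many} and \ref{few}, its kernel has dimension at least $\binom n2-1$.

A field $V$ in the kernel is Killing, so $\Delta V+\Ric(V)=0$. Comparing with $\Delta_fV=0$ gives $\nabla_XV=\Ric(V)$. As $\nabla V$ is skew-symmetric,
\[
\nabla\langle V,X\rangle=-\nabla_XV+\Ric(V)=0.
\]
Thus $Vf$ is constant, and it vanishes at a minimum point $o$ of $f$. Let $G$ be the identity component of the group of isometries preserving $f$. It is compact since $f$ is proper, and we have shown
\begin{align}\label{dimG}
\dim G\ge\binom n2-1.
\end{align}

Next we show that $G$ fixes $o$. The orbit $N=G\cdot o$ is a compact connected submanifold consisting of minimum points of $f$. Let $\ell\le n-1$ be its dimension. The isotropy group of $o$ acts faithfully on $T_oM$ and preserves $T_oN$, so
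\[
\dim G\le\ell+\binom\ell2+\binom{n-\ell}2=\binom n2-\ell(n-1-\ell).
\]
For $1\le\ell\le n-2$ we have $\ell(n-1-\ell)\ge n-2\ge2$, which contradicts (\ref{dimG}).

Suppose $\ell=n-1$. If $M\setminus N$ is connected, the mod $2$ intersection number with $N$ defines a connected double cover of $M$ that is trivial over $M\setminus N$. This cover is a complete steady soliton with $R>0$ and two ends, contrary to (A). If $M\setminus N$ is disconnected, it has a bounded component by (A). Since $f=\min f$ on the boundary of that component, $f$ has a local maximum inside it, contrary to $\Delta f=R>0$. Hence $\ell=0$.

The Lie algebra $\mathfrak g$ of $G$ is now a subalgebra of $\mathfrak{so}(T_oM)$ of codimension at most $1$. If the codimension were $1$, then $\mathfrak g$ would act skew-symmetrically, hence trivially, on the line $\mathfrak g^\perp$. This line would then be central in $\mathfrak{so}(n)$, whose center is trivial. So $G=SO(T_oM)$.

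Since $M$ is complete and noncompact, some geodesic from $o$ is a ray. By symmetry all of them are, and $\exp_o$ is a diffeomorphism. Thus $(M,g,f)$ is a rotationally symmetric steady soliton on $\R^n$ with $R>0$. By (B), it is the Bryant soliton up to scaling.
\end{proof}

\begin{rem}
The proof also works for $n=3$. In that case, taking $h=g-e\otimes e$ with $|e|=1$ in $(\ref{P-def})$ gives $2P\ge R-2\Ric(e,e)$. So $(\ref{pinching})$ makes $f$ strictly convex, and $\ell=0$ is immediate. Moreover, for $h$ diagonal with entries $h_i$,
\[
R|h|^2-2\Rm(h,h)=2\sum_{i<j}R_{ijij}\Big((h_i-h_j)^2+\sum_{k\ne i,j}h_k^2\Big).
\]
Positive sectional curvature therefore implies $(\ref{pinching})$ for every $n\ge3$, and we recover Theorem \ref{brendle} as well.
\end{rem}

\end{document}
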